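# A short proof of the lower bound for active testing of $k$-linear functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alon, Hod and Weinstein proved that active or passive testing of $k$-linear Boolean functions takes $\Theta(k\log n)$ queries for $k\le \log n/(10\log\log n)$. Their lower bound uses Talagrand's inequality and the Erdős–Rado sunflower theorem. We give a self-contained proof, about a page long, based on one observation: a sum containing a fresh uniform summand is uniform. A small change to the proof shows that the query complexity is $(1+o(1))\log\binom nk$ for all $k\le n^{1-c}$, where $c>0$ is any constant.

## 1. Introduction

### The model

Logarithms are to base 2. Throughout, $0<\varepsilon<1/2$ is fixed and $n$ is sufficiently large in terms of $\varepsilon$.

A function $\mathbb F_2^n\to\mathbb F_2$ is *$k$-linear* if it has the form $x\mapsto\sum_{i\in I}x_i$ for a $k$-element set $I\subseteq[n]$. A function is *far* if it differs from every $k$-linear function on at least an $\varepsilon$ fraction of the inputs.

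An *active tester* sees a pool of $u$ independent uniform points of $\mathbb F_2^n$. It may query an unknown function $f$ at points of the pool, adaptively and using randomness. It must accept with probability at least $2/3$ if $f$ is $k$-linear, and reject with probability at least $2/3$ if $f$ is far. Let $Q^a(u)$ be the least number of queries that suffices, or $\infty$ if no tester exists.

A *passive tester* queries its whole pool. Let $Q^p$ be the least pool size for which one exists. Clearly $Q^a(u)\le Q^p$ whenever $u\ge Q^p$.

### Previous results

Balcan, Blais, Blum and Yang [2] introduced active testing and proved an $\Omega(\log n)$ lower bound for $k=1$. The main theorem of Alon, Hod and Weinstein, with its full range of pool sizes, is the following.

**Theorem A** ([1]). *If $1\le k\le \frac{\log n}{10\log\log n}$ and $n\le u\le 2^{n^{1/(7k)}}$, then $Q^a(u)$ and $Q^p$ are both $\Theta(k\log n)$.*

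Since $n^{1/(7k)}\ge(\log n)^{10/7}$, this covers all polynomial pool sizes $u\ge n$.

The upper bound is routine. The passive lower bound follows from a pairwise collision calculation; see Beretta, Harms and Koch [3]. The difficulty is the active lower bound, where the tester can choose among $\binom uq$ sets of $q$ queries.

To handle this, [1] proves exponential concentration for the number of $k$-sets of columns of a random matrix that have a given sum. This count has no useful Lipschitz bound. The proof therefore truncates it, uses the sunflower theorem to show that truncation rarely changes it, compares the two expectations, and applies Talagrand's inequality. A footnote in [2] reports an earlier argument of Alon, for juntas, using the Kim–Vu polynomial method. I know of no later simplification of the active lower bound.

### What is new

We replace this machinery by one short moment estimate, Lemma 3. It gives the following.

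**Theorem 1.** *For all $1\le k\le n$ and $u\ge1$,*

$$Q^a(u)>k\log\frac{n}{9k^2\,\log n\,\log(2u)}-3, \tag{1}$$

$$Q^p\le\Big\lceil\log\binom nk\Big\rceil+2+\Big\lceil\frac2\varepsilon\Big\rceil. \tag{2}$$

*In particular, under the hypotheses of Theorem A,*

$$\left(k-\tfrac12\right)\log n\;\le\; Q^a(u)\;\le\; Q^p\;\le\; k\log n+O(1/\varepsilon). \tag{3}$$

Section 2 contains the whole proof, including the treatment of adaptive testers. It quotes no lemma from [1] or [2]. The only probabilistic inequalities it uses are Jensen's, Chebyshev's and the union bound.

Section 3, which is not needed for Theorem A, extends the range of $k$ from below $\log n$ to $n^{1-c}$.

**Theorem 2.** *Inequality (1) also holds with $25k$ in place of $9k^2$. Consequently, for fixed $c>0$ and $u\ge n$:*

1. *If $k\log u\le n^{1-c}$, then $Q^a(u)$ and $Q^p$ are $\Theta(k\log n)$.*
2. *If $k\le n^{1-c}$ and $\log u=n^{o(1)}$, then both are $(1+o(1))\log\binom nk$.*

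**Credit for the ingredients.** As in [1, 2], we compare a random $k$-linear function with a uniformly random function through their largest likelihood ratio. Bounding a high moment by adding one object at a time is a standard technique; see Janson, Oleszkiewicz and Ruciński [6]. Moment arguments based on linear independence, like the one in Section 3, appear in work on linear hashing [4, 7, 8]. The upper bound is the learn-then-verify argument of [5]. The contribution here is to show that a direct moment estimate suffices for the active lower bound, and gives a stronger result.

## 2. Proof of Theorem 1

### The moment estimate

**Lemma 3.** *Let $c_1,\dots,c_n$ be independent uniform vectors in $\mathbb F_2^q$, and fix $y\in\mathbb F_2^q$. Let $p$ be the fraction of $k$-sets $I\subseteq[n]$ with $\sum_{i\in I}c_i=y$. Then for every integer $t\ge1$,*

$$\mathbb E[p^t]\le\big(2^{-q}+(kt/n)^k\big)^t.$$

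*Proof.* Draw uniform $k$-sets $I_1,\dots,I_t$, independently of each other and of the $c_i$. Let $E_j$ be the event that each of $I_1,\dots,I_j$ has sum $y$. Then $\Pr[E_0]=1$ and $\Pr[E_t]=\mathbb E[p^t]$.

For $0\le j<t$, reveal $I_1,\dots,I_j$ and the vectors $c_i$ with $i\in W=I_1\cup\dots\cup I_j$. This determines whether $E_j$ holds. The next set $I_{j+1}$ lies inside $W$ with probability

$$\binom{|W|}{k}\Big/\binom nk\le(|W|/n)^k\le(kt/n)^k.$$

If it does not, its sum contains an unrevealed vector $c_i$, so the sum is uniform and equals $y$ with probability $2^{-q}$. Hence $\Pr[E_{j+1}]\le\big(2^{-q}+(kt/n)^k\big)\Pr[E_j]$. ∎

### The lower bound (1)

Suppose a tester makes at most $q$ queries, where $q$ is at most the right side of (1). We may assume that $q\le u$ and that the tester always queries exactly $q$ distinct positions of the pool.

Let $\alpha$ be its probability of accepting a uniformly random $k$-linear function. Let $\beta$ be its probability of accepting a uniformly random Boolean function.

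**Step 1: $\alpha-\beta\ge1/4$.** The fraction of inputs on which a random function differs from a fixed function has mean $1/2$ and variance $2^{-n}/4$. By Chebyshev's inequality and the union bound, a random function fails to be far with probability at most

$$\binom nk\frac{2^{-n}}{(1-2\varepsilon)^2}=O(n^{-1/2}),$$

which is at most $1/12$ for large $n$. Thus $\beta\le 1/3+1/12$, while $\alpha\ge2/3$.

For a set $S$ of $q$ pool positions and labels $y\in\mathbb F_2^S$, let $p_{S,y}$ be the fraction of $k$-linear functions that take the values $y$ at those positions. Define

$$R=2^q\max_{S,y}p_{S,y}.$$

This depends only on the pool, and $R\ge1$ because $\sum_y p_{S,y}=1$.

**Step 2: $\alpha-\beta\le\mathbb E[R]-1$.** Fix the pool and the tester's coins, so that the tester is a decision tree. Each leaf corresponds to a pair $(S,y)$, and a random $k$-linear function reaches it with probability $p_{S,y}\le R\,2^{-q}$. If the leaf is reachable at all, a uniformly random function reaches it with probability at least $2^{-q}$, even if the pool has repeated points.

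Summing over the accepting leaves, the two conditional acceptance probabilities $a$ and $b$ satisfy $a\le Rb$. Hence $a-b\le(R-1)b\le R-1$. Now average over the pool and the coins.

**Step 3: $\mathbb E[R]<5/4$.** Take

$$t=\lceil 8k\log n\,\log(2u)\rceil\le 9k\log n\,\log(2u).$$

The assumed bound on $q$ gives $2^q(kt/n)^k\le1/8$. It also gives $q\le k\log n$, and so $(2u)^{q/t}\le2^{1/8}$.

For each fixed $S$, write the $q$ pool points at those positions as the rows of a matrix. Its columns $c_1,\dots,c_n$ are independent and uniform. The $k$-linear function indexed by $I$ has label vector $\sum_{i\in I}c_i$, so Lemma 3 applies to $p_{S,y}$. There are at most $(2u)^q$ pairs $(S,y)$, so by Jensen's inequality,

$$(\mathbb E[R])^t\le\mathbb E[R^t]\le\sum_{S,y}\mathbb E\big[(2^qp_{S,y})^t\big]\le(2u)^q\,(9/8)^t.$$

Therefore $\mathbb E[R]\le2^{1/8}\cdot\frac98<1.23$.

The three steps give $0.25\le\alpha-\beta<0.23$, a contradiction. ∎

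### The upper bound (2)

Read $m=\lceil\log\binom nk\rceil+2$ labelled samples and choose a $k$-linear function $g$ consistent with them. Reject if there is none. Otherwise, accept exactly when $g$ agrees with $f$ on $\lceil2/\varepsilon\rceil$ further samples.

Distinct $k$-linear functions agree on exactly half of the inputs. So if $f$ is $k$-linear, then $g=f$ except with probability at most $\binom nk2^{-m}\le1/4$. If $f$ is far, the tester accepts with probability at most $(1-\varepsilon)^{2/\varepsilon}\le e^{-2}$. ∎

### Deduction of (3) and Theorem A

Under the hypotheses of Theorem A, we have $18k^2\le(\log n)^2$ and $\log(2u)\le2n^{1/(7k)}$. Hence

$$\big(9k^2\log n\,\log(2u)\big)^k\le(\log n)^{3k}\,n^{1/7}\le n^{3/10+1/7}=n^{31/70}.$$

By (1), $Q^a(u)>(k-\frac{31}{70})\log n-3\ge(k-\frac12)\log n$ for large $n$. By (2), $Q^p\le k\log n+O(1/\varepsilon)\le n\le u$, which also gives $Q^a(u)\le Q^p$. ∎

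## 3. Larger $k$: proof of Theorem 2

We replace the union of the earlier sets by their linear span.

**Lemma 4.** *For $t\ge k$, Lemma 3 holds with $(et/n)^k$ in place of $(kt/n)^k$.*

*Proof.* Let $X$ be the matrix with columns $c_i$, and let $v_j\in\mathbb F_2^n$ be the indicator vector of $I_j$. The sum over $I_j$ is then $Xv_j$.

Reveal $v_1,\dots,v_j$ and the restriction of the uniformly random linear map $X$ to their span $V$. This determines whether $E_j$ holds. If $v_{j+1}\notin V$, then $Xv_{j+1}$ is still uniform. So it suffices to show that $\Pr[v_{j+1}\in V]\le(et/n)^k$.

By Gaussian elimination, there are $\dim V\le t$ coordinates onto which $V$ projects injectively. Projection does not increase Hamming weight, so $V$ contains at most $\sum_{i\le k}\binom ti\le(et/k)^k$ vectors of weight $k$. Dividing by $\binom nk\ge(n/k)^k$ gives the claim. ∎

Now use Lemma 4 in Step 3, with the same $t$, which is at least $k$. Since $9e<25$, we obtain

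$$Q^a(u)>k\log\frac{n}{25k\,\log n\,\log(2u)}-3. \tag{4}$$

In both cases of Theorem 2, inequality (2) gives $Q^p\le n\le u$ for large $n$. Hence

$$Q^a(u)\le Q^p\le\log\binom nk+O(1/\varepsilon).$$

In the first case, the right side of (4) is at least $(c-o(1))k\log n$.

In the second case, it equals $k\log(n/k)-o(k\log n)$. This is $(1-o(1))\log\binom nk$, because $\log\binom nk=k\log(n/k)+O(k)$ and $\log(n/k)\ge c\log n$. ∎

## 4. Remarks

**Larger classes.** The proofs of (1) and (4) apply to any class that contains the $k$-linear functions and from which a random function is $\varepsilon$-far with probability at least $11/12$. By Hoeffding's inequality and the union bound, the second condition holds for every class of $2^{o(2^n)}$ functions. This includes $k$-juntas and $(n-k)$-symmetric functions for $k\le n/2$, so the active lower bounds of [1] for these classes also follow.

**Pools without repetition.** The lower bounds are vacuous unless $u\le2^{n/9}$. In that range, sampling with and without repetition differ in total variation by at most $u^22^{-n}=o(1)$. The gap between $0.23$ and $0.25$ absorbs this error. The upper bound has similar slack.

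**The concentration lemma of [1].** That auxiliary lemma is two-sided and is stated for all finite abelian groups. Lemma 3 holds in any finite abelian group $G$, with the same proof and with $1/|G|$ in place of $2^{-q}$. We do not reprove the lower-tail estimate, since the testing theorem does not need it.
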